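# A short proof of Shoikhet's lifting formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoikhet's lifting formula builds a Lie algebra cocycle from a trace and $m$ derivations that commute up to inner derivations. We prove the formula for every $m$ from one identity for a Fibonacci-type recursion. The argument gives the cocycle and lifting properties at once. It also shows that, for differential operators in $n$ variables, the cocycle takes the value $(-1)^n(2n+1)!/(n+1)$ on the standard cycle and is therefore nontrivial.

## 1. The theorem and its history

Let $\mathfrak A$ be an associative $\mathbb C$-algebra with a trace $\operatorname{Tr}$, and let $\mathfrak g$ be $\mathfrak A$ with the commutator bracket. Let $D_1,\dots,D_m$ be derivations of $\mathfrak A$, and let $Q_{ij}=-Q_{ji}\in\mathfrak A$. As in [S1], assume

$$
\operatorname{Tr}\circ D_i=0,\qquad [D_i,D_j]=\operatorname{ad}Q_{ij},\qquad D_iQ_{jk}+D_jQ_{ki}+D_kQ_{ij}=0. \tag{1}
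$$

Write $\operatorname{Alt}$ for the signed sum over all permutations of the arguments $a_1,a_2,\dots$.

A *tiling* $t$ of $\{1,\dots,m\}$ is a partition into singletons $\{j\}$ and pairs $\{j,j+1\}$. Let $\sigma\in S_m$ be increasing on each pair of $t$. Define $M_{t,\sigma}$ as the product, from left to right, of the factors

$$
D_{\sigma(j)}a_j\ \text{ for a singleton},\qquad a_j\,Q_{\sigma(j)\sigma(j+1)}\,a_{j+1}\ \text{ for a pair}.
$$

The restriction on $\sigma$ is Shoikhet's convention that the two indices of $Q_{ij}$ are not alternated with each other. His *lifting formula* is

$$
\Psi_{m+1}(a_1,\dots,a_{m+1})=\operatorname{Alt}\sum_{t,\sigma}\operatorname{sgn}(\sigma)\operatorname{Tr}(M_{t,\sigma}\,a_{m+1}).
$$

For $m=2$ this is the formula of [S1, Theorem 1.1], after a cyclic permutation under the trace. For $m=4$ the five tilings give the five terms of [S1, Theorem 3.1].

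The cochain to be lifted is $\alpha^*\in C^m(\mathfrak g,\mathfrak g^*)$, given by

$$
\alpha^*(a_1,\dots,a_m)(a)=\operatorname*{Alt}_{a_1,\dots,a_m}\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\operatorname{Tr}(D_{\sigma(1)}a_1\cdots D_{\sigma(m)}a_m\cdot a).
$$

It is lifted along the map

$$
\theta:C^{r+1}(\mathfrak g,\mathbb C)\to C^r(\mathfrak g,\mathfrak g^*),\qquad (\theta\psi)(a_1,\dots,a_r)(a)=\psi(a_1,\dots,a_r,a).
$$

**Theorem.** *Assume (1), with any $m\ge1$.*

**(a)** *$\Psi_{m+1}$ is a cocycle on $\mathfrak g$.*

**(b)** *It lifts $\alpha^*$: we have $[\theta\Psi_{m+1}]=(m+1)[\alpha^*]$ in $H^m(\mathfrak g,\mathfrak g^*)$.*

**(c)** *Let $\mathfrak A=\Psi\mathrm{Dif}_n(S^1)$ be the algebra of formal pseudodifferential operators on $(S^1)^n$, with the noncommutative residue as trace. Let $D_{2i-1}=\operatorname{ad}\ln\partial_i$ and $D_{2i}=\operatorname{ad}\ln x_i$. Then (1) holds, with the $Q_{ij}$ given in §3, and*

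$$
\Psi_{2n+1}(x_1,\partial_1,\dots,x_n,\partial_n,1)=(-1)^n\,\frac{(2n+1)!}{n+1}.
$$

*In particular, $\Psi_{2n+1}$ is not a coboundary, even after restriction to the Lie algebra $\mathrm{Dif}_n$ of polynomial differential operators.*

The factor $m+1$ in (b) is a normalization. It disappears if $\operatorname{Alt}$ is taken to be an average in both $\Psi_{m+1}$ and $\alpha^*$.

### Previous results

The case $m=1$ is due to Kravchenko and Khesin [KK]. The case $m=2$ is [S1, Theorem 1.1], and is also credited in [S3, §1.2] to Khesin, Lyubashenko and Roger [KLR].

The case $m=4$ is the main theorem of [S1], its Theorem 3.1. The proof sketched there uses nine coboundary formulas, seven auxiliary expressions and an omitted "very long straightforward calculation". Nontriviality is treated by passing to a Poisson limit.

The general case is the Main Conjecture of [S1]. Shoikhet proved it in [S2, §3] by constructing correction terms order by order in the $Q_{ij}$. That is the only earlier proof for general $m$ that I know.

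Separately, Connes [C] associated a cyclic cocycle with any curved differential algebra carrying a closed trace. Gorokhovsky [G] gave another formula for its class. Section 5 explains the relation to the lifting formula.

### What is new

Statements (a), (b) and nontriviality are Shoikhet's. The contribution here is the proof, together with the constant in (c), which I have not seen elsewhere. The proof rests on two observations:

1. The factor $a_jQa_{j+1}$ is a coboundary, so the correction terms do not change the class of $\alpha^*$.
2. Summing over all tilings makes the expression under $\operatorname{Alt}$ cyclically skew-symmetric.

Thus $d\Psi_{m+1}$ never has to be expanded, and the argument is the same for every $m$. No result of the papers above is used. Section 4 proves the remaining theorem of [S1] in the same notation.

## 2. Proof of (a) and (b)

### Notation

We use the Chevalley–Eilenberg differential

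$$
df(a_1,\dots,a_{r+1})=\sum_i(-1)^{i-1}a_i\cdot f(\dots\hat a_i\dots)+\sum_{i<j}(-1)^{i+j}f([a_i,a_j],\dots\hat a_i\dots\hat a_j\dots). \tag{2}
$$

The action on $\mathfrak g^*$ is $(a\cdot\lambda)(b)=-\lambda([a,b])$. The map $\theta$ is injective on cochains. It commutes with $d$, because the brackets with the last argument in $d\psi$ are exactly the action terms in $d(\theta\psi)$.

Let $\Omega=\Lambda(\xi_1,\dots,\xi_m)\otimes\mathfrak A$, graded by degree in the $\xi_i$. Put

$$
D=\sum_i\xi_iD_i,\qquad Q=\sum_{i<j}\xi_i\xi_jQ_{ij},\qquad \int\omega=\operatorname{Tr}(\text{coefficient of }\xi_1\cdots\xi_m\text{ in }\omega).
$$

Then $D$ is an odd derivation and $\int$ is a graded trace. The three conditions (1) become

$$
\int D\omega=0,\qquad D^2\omega=Q\omega-\omega Q,\qquad DQ=0. \tag{3}
$$

In the style of Quillen [Q], we multiply multilinear maps from $\mathfrak A$ to $\Omega$ by concatenating their arguments:

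$$
(fg)(a_1,\dots,a_{p+q})=f(a_1,\dots,a_p)\,g(a_{p+1},\dots,a_{p+q}).
$$

The operators $D$ and $\int$ act on values. In particular, the sign in the Leibniz rule for $D$ depends only on the $\xi$-degree.

Let $A$ be the inclusion $a\mapsto a$, and set

$$
U=DA,\qquad W=AQA.
$$

Thus $U(a)=Da$ has degree $1$, and $W(a,b)=aQb$ has degree $2$.

Let $P_r$ be the sum of all words in $U$ and $W$ of degree $r$, with $P_0=1$ (the empty word) and $P_{-1}=0$. Splitting off the first or the last letter gives

$$
P_r=UP_{r-1}+WP_{r-2}=P_{r-1}U+P_{r-2}W\qquad(r\ge1). \tag{4}
$$

Finally, let $\mathfrak g$ act on $\Omega$ by commutators, and define $\kappa:\Omega\to\mathfrak g^*$ by $\kappa(\omega)(a)=\int\omega a$. By the trace property, $\kappa$ is a map of $\mathfrak g$-modules.

Words correspond to tilings, and taking the coefficient of $\xi_1\cdots\xi_m$ produces the signed sum over $\sigma$. Hence

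$$
\Psi_{m+1}=\operatorname{Alt}\int P_mA,\qquad \alpha^*=\kappa\operatorname{Alt}U^m. \tag{5}
$$

### Step 1. The correction terms are coboundaries

Since $\mathfrak g$ acts on $\Omega$ by derivations, $d$ satisfies the Leibniz rule for the shuffle product

$$
\operatorname{Alt}f\wedge\operatorname{Alt}g=\operatorname{Alt}(fg)
$$

on $C^*(\mathfrak g,\Omega)$. Here the sign is given by the number of arguments.

We have $dU=0$, because the $D_i$ are derivations. Also,

$$
d(AQ)(a,b)=[a,bQ]-[b,aQ]-[a,b]Q=aQb-bQa,
$$

so $\operatorname{Alt}W=d(AQ)$. A product of cocycles is a cocycle, and it is a coboundary if one of its factors is. Every word in $P_m$ other than $U^m$ contains $W$. Therefore

$$
d\alpha^*=0,\qquad \kappa\operatorname{Alt}P_m=\alpha^*+d\gamma\quad\text{for some }\gamma\in C^{m-1}(\mathfrak g,\mathfrak g^*). \tag{6}
$$

### Step 2. The key identity

**Lemma.** *For all $r\ge0$,*

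$$
D(AP_rA)=P_{r+1}A+(-1)^rAP_{r+1}.
$$

*Proof.* By (3), $DU=QA-AQ$ and $DW=UQA+AQU$. We first show that

$$
DP_r=QAP_{r-1}+(-1)^rP_{r-1}AQ. \tag{7}
$$

This is clear for $r=0,1$. For $r\ge2$, differentiating (4) gives

$$
DP_r=(QA-AQ)P_{r-1}+(UQA+AQU)P_{r-2}-U\,DP_{r-1}+W\,DP_{r-2}.
$$

Insert the induction hypothesis. The two terms $\pm UQAP_{r-2}$ cancel. Since $WQA=AQW$, what remains is

$$
QAP_{r-1}-AQ\,(P_{r-1}-UP_{r-2}-WP_{r-3})+(-1)^r(UP_{r-2}+WP_{r-3})\,AQ.
$$

By (4), this is the right side of (7). The Leibniz rule and (7) now give

$$
D(AP_rA)=(UP_r+WP_{r-1})A+(-1)^rA(P_{r-1}W+P_rU),
$$

and both brackets equal $P_{r+1}$. ∎

### Step 3. Conclusion

Put $\varphi=\int P_mA$. Apply $\int$ to the Lemma with $r=m-1$. The left side vanishes, so the trace property gives

$$
\varphi(a_1,\dots,a_{m+1})=(-1)^m\varphi(a_2,\dots,a_{m+1},a_1).
$$

The factor $(-1)^m$ is the sign of the cyclic permutation. So in each term of $\operatorname{Alt}\varphi$ we may rotate $a_{m+1}$ into the last place, and each ordering of the other arguments then occurs $m+1$ times. By (5) and (6),

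$$
\theta\Psi_{m+1}=(m+1)\,\kappa\operatorname{Alt}P_m=(m+1)(\alpha^*+d\gamma). \tag{8}
$$

The right side is closed, and $\theta$ is an injective chain map, so $d\Psi_{m+1}=0$. This proves (a), and (8) is (b). ∎

## 3. Proof of (c)

### The hypotheses

Write $p_i$ for the symbol of $\partial_i$. The algebra $\mathfrak A$ consists of series $\sum_{\beta\in\mathbb Z^n}f_\beta(x)p^\beta$, where the $f_\beta$ are Laurent polynomials and the exponents $\beta_i$ are bounded above. Its product is the usual composition of symbols,

$$
f\circ g=\sum_{\nu\in\mathbb Z_{\ge0}^n}\frac1{\nu!}\,\partial_p^\nu f\cdot\partial_x^\nu g.
$$

The functional $\operatorname{Tr}$ is the coefficient of $\prod_i x_i^{-1}p_i^{-1}$. It vanishes on partial derivatives of elements of $\mathfrak A$. (Everything below also applies to smooth coefficients on the torus $|x_i|=1$, with the residue in $x$ read as a contour integral.)

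The same formula defines an associative product on symbols that are polynomial in $L_{2i-1}=\ln p_i$ and $L_{2i}=\ln x_i$. All derivatives of the $L_j$ of positive order lie in $\mathfrak A$. Hence $D_j=[L_j,\cdot\,]$ preserves $\mathfrak A$, and $Q_{jk}:=[L_j,L_k]$ lies in $\mathfrak A$. Explicitly, as in [S1], the only nonzero $Q_{jk}$ with $j<k$ are

$$
Q_{2i-1,2i}=\sum_{s\ge1}\frac{(s-1)!}{s}\,x_i^{-s}p_i^{-s}.
$$

The last two conditions in (1) are now the Jacobi identity.

Next let $g\in\mathfrak A$, and let $f$ be an element of $\mathfrak A$ or one of the $L_j$. For $\nu\ne0$, integration by parts gives

$$
\operatorname{Tr}(\partial_p^\nu f\cdot\partial_x^\nu g)=(-1)^{|\nu|}\operatorname{Tr}(\partial_x^\nu\partial_p^\nu f\cdot g)=\operatorname{Tr}(\partial_x^\nu f\cdot\partial_p^\nu g).
$$

Thus $\operatorname{Tr}[f,g]=0$. This proves both the trace property and the first condition in (1).

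### The value

Let $w=(x_1,p_1,\dots,x_n,p_n)$, and let $w_i$ be $w$ with the pair $x_i,p_i$ removed. The only nonzero brackets among $1$ and the entries of $w$ are $[p_i,x_i]=-[x_i,p_i]=1$. With $\gamma$ as in (8), put

$$
v=\frac{\Psi_{2n+1}(w,1)}{2n+1},\qquad c_i=\gamma(1,w_i)(1).
$$

We evaluate (8) in two ways and eliminate the $c_i$.

*Evaluate on $w$ and pair with $1$.* We have $Dx_i=\xi_{2i-1}p_i^{-1}$ and $Dp_i=-\xi_{2i}x_i^{-1}$. The composition of all the $p_i^{-1}$ and $x_i^{-1}$, in any order, is $\prod_i x_i^{-1}p_i^{-1}$ plus terms of lower order in $p$. It therefore has trace $1$. In each of the $(2n)!$ terms of $\alpha^*(w)(1)$, the sign from $\operatorname{Alt}$ cancels the sign from reordering the $\xi_j$. Hence $\alpha^*(w)(1)=(-1)^n(2n)!$.

In $d\gamma(w)(1)$ the action terms of (2) vanish, because $1$ is central. The bracket $[x_i,p_i]=-1$ occurs with sign $-1$ and contributes $c_i$. So

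$$
v=(-1)^n(2n)!+\sum_{i=1}^nc_i. \tag{9}
$$

*Evaluate on $(p_i,1,w_i)$ and pair with $x_i$.* The list $(p_i,1,w_i,x_i)$ is an even permutation of $(w,1)$. The term $\alpha^*$ vanishes, because $D1=0$. The bracket terms of $d\gamma$ vanish, because a nonzero bracket repeats the argument $1$. Among the action terms, only that of $p_i$ survives. So

$$
v=-\gamma(1,w_i)([p_i,x_i])=-c_i. \tag{10}
$$

Equations (9) and (10) give $(n+1)v=(-1)^n(2n)!$, which is the stated value.

Every scalar coboundary vanishes on $(w,1)$, again because a nonzero bracket repeats the argument $1$. Hence $\Psi_{2n+1}$ is not a coboundary on any Lie subalgebra containing $1$, the $x_i$ and the $\partial_i$. ∎

For the two cycles used in [S1], we obtain

$$
\Psi_3(1,x,\partial)=-3,\qquad \Psi_5(1,x_1,x_2,\partial_1,\partial_2)=-40.
$$

## 4. The higher cocycles for two derivations

For completeness we also prove [S1, Theorem 1.5]. Let $m=2$, and write

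$$
\langle f\rangle=\operatorname{Alt}\int f,\qquad T_{p,q}=\langle UA^pUA^q\rangle.
$$

The theorem states that, for $i\ge2$, the cochain

$$
\widetilde\Psi_{2i+1}=\langle QA^{2i+1}\rangle+\sum_{0\le j\le i/2}e_j\,T_{2j,\,2i-2j-1}
$$

is a cocycle. Here $e_j=1$ for $j<i/2$, and $e_{i/2}=\frac12$ when $i$ is even.

*Proof.* Rotation under the graded trace gives

$$
\langle AQA^k\rangle=(-1)^k\langle QA^{k+1}\rangle,\qquad T_{p,q}=(-1)^pT_{q,p}\quad\text{for }p+q\text{ even}.
$$

Since $dA=\operatorname{Alt}A^2$, the cochain $d\operatorname{Alt}A^k$ equals $\operatorname{Alt}A^{k+1}$ for odd $k$ and vanishes for even $k$. Write the first term of $\widetilde\Psi_{2i+1}$ as $\langle AQ\cdot A^{2i}\rangle$. Using $dU=0$ and $d(AQ)=\operatorname{Alt}(AQA)$, we get

$$
d\widetilde\Psi_{2i+1}=-\langle QA^{2i+2}\rangle+\sum_je_jT_{2j,\,2i-2j}
=-\langle QA^{2i+2}\rangle+\frac12\sum_{p+q=2i}T_{p,q}.
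$$

In the last sum the terms with odd $p$ cancel. The result is zero, because (3) gives

$$
0=\langle D(UA^{2i+1})\rangle=2\langle QA^{2i+2}\rangle-\sum_{p+q=2i}T_{p,q}.\qquad ∎
$$

## 5. Relation to other constructions

Step 3 uses a known principle: a cocycle with coefficients yields a scalar cocycle when its pairing with one more argument is totally skew-symmetric. Such cocycles are called *invariant* in [KLR, §2.1]. Steps 1 and 2 show that Shoikhet's correction terms replace $\alpha^*$ by an invariant representative of its class.

The cochain $\varphi$ also has a meaning in cyclic cohomology. By (3), the data $(\Omega,D,Q,\int)$ form a *generalized cycle* in the terminology of [G]. Connes turns such data into an ordinary cycle on $2\times2$ matrices over $\Omega$; see [C] and [G, §2]. There the product, and the differential of an element $a\in\mathfrak A$, are

$$
X*Y=X\begin{pmatrix}1&0\\0&Q\end{pmatrix}Y,\qquad \delta a=\begin{pmatrix}Da&a\\a&0\end{pmatrix}.
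$$

The upper left entry of $\delta a_1*\cdots*\delta a_m$ is $P_m(a_1,\dots,a_m)$. So the character of Connes' cycle is $\int a_0P_m(a_1,\dots,a_m)$, and the lifting formula is its antisymmetrization, up to the sign $(-1)^m$.

I have not found this identification in the literature. Once it is made, (a) can also be deduced from Connes' construction. The Lemma gives the required symmetry directly, without constructing the matrix algebra, its differential or its trace.
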